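\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Problem}{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sd}{\mathbin{\triangle}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A complete intersection theorem for hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-matchings of a complete $r$-partite $r$-uniform hypergraph is $t$-intersecting if every two of its members have at least $t$ edges in common. We determine all largest such families for every $r\geq 2$ and all $1\leq t\leq k$, provided only that the number of vertices exceeds an absolute constant. Each of them consists of the $k$-matchings that use at least $t+a$ edges of a fixed $(t+2a)$-matching, for some $a\geq0$. We also prove stability with the optimal constant $1-1/\e$. It follows that $t$-stars are the only extremal families once the largest part has at least $2t+1$ vertices, whereas the threshold of Zhao, Feng, Wang and Zhang is of order $t^t$. The complete intersection theorem for permutations of Keller, Kupavskii, Lifshitz and Sheinfeld is a special case, and receives a new short proof. The main tool is a theorem that locates a centre of an arbitrary set system of given diameter.
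\end{abstract}

\section{Introduction}

For a finite set $\Omega$, we write $2^\Omega$ for the family of its subsets and $\binom{\Omega}{k}$ for the family of its $k$-subsets, and we put $[n]=\{1,\dots,n\}$. A family $\F\subseteq 2^\Omega$ is \emph{$t$-intersecting} if $|F\cap G|\geq t$ for all $F,G\in\F$. Inside a given ambient family, the simplest examples are the \emph{$t$-stars}, which consist of all members containing a fixed $t$-set. Erd\H{o}s, Ko and Rado \cite{EKR} showed that the $t$-stars are the largest $t$-intersecting subfamilies of $\binom{[n]}{k}$ when $n$ is large, and Frankl \cite{Frankl} and Wilson \cite{Wilson} found the exact range in which they are optimal. Outside that range, the answer conjectured by Frankl was established by Ahlswede and Khachatrian.

\begin{Theorem}\emph{\cite{AK}}\label{thm:AK}
Let $1\leq t\leq k$ and $n>2k-t$. The maximum size of a $t$-intersecting subfamily of $\binom{[n]}{k}$ is attained by $\{F\in\binom{[n]}{k}:|F\cap[t+2a]|\geq t+a\}$ for some $0\leq a\leq k-t$.
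\end{Theorem}

We study the same question for matchings. Let $\mathcal K(n_1,\dots,n_r)$ be the hypergraph with disjoint vertex classes $V_1,\dots,V_r$ of sizes $n_1\leq\dots\leq n_r$, whose edges are all the sets having one vertex in each class. A \emph{$k$-matching} is a set of $k$ pairwise disjoint edges, and $\M_k(n_1,\dots,n_r)$ denotes the family of all $k$-matchings. The problem below is due to Mammoliti \cite{Mammoliti}.

\begin{Problem}
Given $1\leq t\leq k\leq n_1$, find the largest $t$-intersecting subfamilies of $\M_k(n_1,\dots,n_r)$.
\end{Problem}

Theorem \ref{thm:AK} suggests the candidates. Let $a^*=\min\{k-t,\lfloor (n_1-t)/2\rfloor\}$. For $0\leq a\leq a^*$ and a $(t+2a)$-matching $S$, we call
\[
\A(S)=\{F\in\M_k(n_1,\dots,n_r):|F\cap S|\geq t+a\}
\]
a \emph{Frankl family}. It is $t$-intersecting, and it is a $t$-star when $a=0$. By symmetry its size $A_a$ does not depend on the choice of $S$. Put
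\[
A^*=\max_{0\leq a\leq a^*}A_a .
\]

The case $r=1$ of the problem is Theorem \ref{thm:AK}. For $r=2$ and $k=n_1=n_2=n$, the $k$-matchings are the permutations of $[n]$, and the problem goes back to Frankl and Deza \cite{FD}. Ellis, Friedgut and Pilpel \cite{EFP} proved that $t$-stars are optimal when $n$ is large in terms of $t$, and conjectured that a Frankl family is always optimal. The range of optimality of $t$-stars was widened by Kupavskii and Zakharov \cite{KZ}, and then to $n\geq C_0t$ by Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS}. Wen and Lv \cite{WL} showed that $C_0=400$ is admissible. After work of Kupavskii \cite{Kupavskii} and Saengrungkongka \cite{Saen}, the conjecture was settled for large $n$ by Keller, Kupavskii, Lifshitz and Sheinfeld.

\begin{Theorem}\emph{\cite[Theorem 2]{KKLS}}\label{thm:KKLS}
Let $\F\subseteq\M_n(n,n)$ be $t$-intersecting, where $1\leq t\leq n$. If $n$ exceeds an absolute constant, then $|\F|\leq A^*$. Moreover, if $\eta>0$, $n$ is large in terms of $\eta$, and $|\F|\geq(1-1/\e+\eta)A^*$, then $\F$ is contained in a Frankl family.
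\end{Theorem}

For $r=2$ and other parameters, the $k$-matchings are injections, partial permutations or generalized permutations. These were studied by Brunk and Huczynska \cite{BH}, Ku and Leader \cite{KL}, and Borg and Meagher \cite{BM}, among others. For arbitrary $r\geq2$, Mammoliti \cite{Mammoliti} solved the problem when $t=1$, and also when $n_2$ is large in terms of $k$ and $t$. Zhao, Feng, Wang and Zhang removed the dependence on $k$.

\begin{Theorem}\emph{\cite[Theorem 1.7]{ZFWZ}}\label{thm:ZFWZ}
Let $r\geq2$ and $1\leq t\leq k\leq n_1\leq\dots\leq n_r$, and let $C_0$ be the constant of \cite{KLMS}. If $n_2\geq\max\{C_0(t+1),\,t+4((t+1)^t-1)\}$, then the largest $t$-intersecting subfamilies of $\M_k(n_1,\dots,n_r)$ are exactly the $t$-stars.
\end{Theorem}

Our first result solves the problem for all but finitely many tuples $(r,t,k,n_1,\dots,n_r)$ with $r\geq2$. It assumes no relation between $t$, $k$ and the sizes of the parts beyond $t\leq k\leq n_1$.

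\begin{Theorem}\label{thm:complete}
There is an absolute constant $n_0$ with the following property. Let $r\geq2$, $1\leq t\leq k\leq n_1\leq\dots\leq n_r$ and $n_1+\dots+n_r\geq n_0$. If $\F\subseteq\M_k(n_1,\dots,n_r)$ is $t$-intersecting, then $|\F|\leq A^*$, and equality holds if and only if $\F$ is a Frankl family of size $A^*$.
\end{Theorem}

We derive it from our second result, a stability theorem.

\begin{Theorem}\label{thm:stability}
For every $\eta>0$ there is $n(\eta)$ with the following property. Let $r\geq2$, $1\leq t\leq k\leq n_1\leq\dots\leq n_r$ and $n_1+\dots+n_r\geq n(\eta)$. If $\F\subseteq\M_k(n_1,\dots,n_r)$ is $t$-intersecting and $|\F|\geq(1-1/\e+\eta)A^*$, then $\F$ is contained in a Frankl family.
\end{Theorem}

The constant $1-1/\e$ cannot be lowered, even for permutations; see \cite{Ellis} and the example following \cite[Theorem 2]{KKLS}. The next two theorems describe when the $t$-stars win.

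\begin{Theorem}\label{thm:stars}
Let $r\geq2$ and $1\leq t<k\leq n_1\leq\dots\leq n_r$, and let $n_1+\dots+n_r$ exceed a sufficiently large absolute constant. The largest $t$-intersecting subfamilies of $\M_k(n_1,\dots,n_r)$ are exactly the $t$-stars if one of the following holds.
\begin{enumerate}
\item[\em(1)] $n_r\geq 2t+1$.
\item[\em(2)] $(n_1-t)\prod_{i=2}^r(n_i-t+2)\geq 2^{r-1}(t+4)(k-t)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:bipartite}
Let $1\leq t<k\leq n_1\leq n_2$ with $n_1\geq t+2$, and let $n_2$ exceed a sufficiently large absolute constant. The $t$-stars have maximum size among the $t$-intersecting subfamilies of $\M_k(n_1,n_2)$ if and only if
\begin{equation}\label{eq:criterion}
\frac{(n_1-t)(n_2-t)}{k-t}+\frac{(t+1)(k-t-1)}{(n_1-t-1)(n_2-t-1)}\geq t+2 .
\end{equation}
If the inequality is strict, then they are the only families of maximum size.
\end{Theorem}

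Theorem \ref{thm:stars}(1) replaces the threshold of Theorem \ref{thm:ZFWZ} by $2t+1$, and imposes it on the largest part only. This value is best possible, since \eqref{eq:criterion} fails for $k=n_1\geq t+2$, $n_2=2t$ and $t\geq4$. Condition (2) holds whenever $n_1\geq t+2$ and $r\geq1+\log_2(t+4)$, which removes the dependence on $k$ from the condition $r\geq\log_2((t+1)(k-t+1)^2)$ of \cite[Theorem 1.10]{ZFWZ}. Theorem \ref{thm:bipartite} replaces the sufficient conditions of \cite[Theorems 1.8 and 1.9]{ZFWZ} by an exact one. All these comparisons are subject to finitely many exceptional tuples, about which our theorems say nothing.

The proofs rest on a statement about arbitrary set systems. Logarithms without a subscript are natural.

\begin{Theorem}\label{thm:centre}
There is an absolute constant $K$ with the following property. Let $d$ be a positive integer, let $0<\theta\leq 1/(K\log(3d))$, and let $\F\subseteq2^\Omega$ be a nonempty family with $|F\sd G|\leq 2d$ for all $F,G\in\F$. Then there are a set $S\subseteq\Omega$ and an integer $0\leq s\leq d$ such that, with
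\[
w_j=|\{F\in\F:|F\sd S|=d-j\}|\quad\text{and}\quad U=\sum_{j=s}^{d}\theta^{-s-j}w_j,
\]
the following hold.
\begin{enumerate}
\item[\em(1)] $w_s>0$, and any two elements of $S$ lie in a common member of $\F$.
\item[\em(2)] $|\F|\leq 3U$.
\item[\em(3)] At most $\theta U$ members $F\in\F$ satisfy $|F\sd S|>d+s$, and none does if $\theta<1/(6d)$.
\end{enumerate}
\end{Theorem}

Frankl families are balls of radius $d=k-t$ for the distance $|F\sd G|$. For most parameters, balls of smaller radius contain far fewer matchings. For a large family, (2) then forces $s=0$, and (3) places almost all of the family in a Frankl family.

Several ideas in the argument come from earlier work. The spread lemma originates with Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. Applying it to intersection problems, through a maximal dense link and a random bipartition, is the method of Kupavskii and Zakharov \cite{KZ}. The encoding of a permutation in \cite{KKLS} is its symmetric difference with the identity, and the proof there also finds an approximate centre first. The last step, in which a single outlying member excludes about a $1/\e$ fraction of the extremal family, follows Ellis \cite{Ellis}. The new ingredient is to choose $S$ as a maximizer of $\sum_{F\in\F}\theta^{|F\sd S|}$. This choice replaces the iterative approximation and peeling procedures of \cite{KKLS}. We do not use Theorems \ref{thm:AK}--\ref{thm:ZFWZ}, so we obtain in particular an independent proof of Theorem \ref{thm:KKLS}.

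Section \ref{sec:centre} contains the proof of Theorem \ref{thm:centre}. Theorem \ref{thm:stability} is proved in Sections \ref{sec:large} and \ref{sec:bounded}, according to the size of $P=\prod_{i=2}^r(n_i-t)$. In Section \ref{sec:stars} we deduce Theorems \ref{thm:complete}, \ref{thm:stars} and \ref{thm:bipartite}, and Section \ref{sec:remarks} closes with some remarks.

\section{Proof of Theorem \ref{thm:centre}}\label{sec:centre}

Let $\U\subseteq2^\Omega$ be a nonempty family that is closed under taking supersets and does not contain $\varnothing$. Form a random subset of $\Omega$ by taking each element independently with probability $p$. The probability that it lies in $\U$ is strictly increasing in $p$; let $p_c(\U)$ be the value of $p$ at which it equals $1/2$. Let $q(\U)$ be the largest $q$ for which there is a family $\mathcal C$ such that $\sum_{X\in\mathcal C}q^{|X|}\leq1/2$ and every member of $\U$ contains a member of $\mathcal C$. We quote the theorem of Park and Pham.

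\begin{Lemma}\emph{\cite{PP}}\label{lem:PP}
There is an absolute constant $K_0$ such that $p_c(\U)\leq K_0\,q(\U)\log\ell$ whenever $\ell\geq2$ and all minimal members of $\U$ have size at most $\ell$.
\end{Lemma}

A random set $R\subseteq\Omega$ is \emph{$\kappa$-spread} if $\Pr(X\subseteq R)\leq\kappa^{-|X|}$ for all $X\subseteq\Omega$. By a \emph{value} of $R$ we mean a set that it equals with positive probability. The following consequence of Lemma \ref{lem:PP} is standard.

\begin{Lemma}\label{lem:disjoint}
Let $\ell\geq2$ and $\kappa\geq4K_0\log\ell$. If $R_1$ and $R_2$ are $\kappa$-spread random sets of size at most $\ell$, then some value of $R_1$ is disjoint from some value of $R_2$.
\end{Lemma}

\begin{proof}
We may assume that $\varnothing$ is not a value of $R_1$ or $R_2$. Let $\U_i$ consist of the sets containing a value of $R_i$. If every member of $\U_i$ contains a member of $\mathcal C$, then $1\leq\sum_{X\in\mathcal C}\Pr(X\subseteq R_i)\leq\sum_{X\in\mathcal C}\kappa^{-|X|}$. Hence $q(\U_i)\leq1/\kappa$, and $p_c(\U_i)\leq1/4$ by Lemma \ref{lem:PP}. For a uniformly random $W\subseteq\Omega$, each of the events $W\in\U_1$ and $\Omega\setminus W\in\U_2$ therefore has probability greater than $1/2$. So both hold for some $W$.
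\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:centre}]
Take $K=\max\{100,16K_0\}$. Then $\theta\leq1/100$, and Lemma \ref{lem:disjoint} applies with $\kappa=1/(4\theta)$ and $\ell=3d$. Choose $S\subseteq\Omega$ to maximize
\[
Z(S)=\sum_{F\in\F}\theta^{|F\sd S|}.
\]
Write $Z=Z(S)$ and $D(F)=F\sd S$. Let $\nu$ be the probability distribution on $\F$ given by $\nu(F)=\theta^{|D(F)|}/Z$. For every $X\subseteq\Omega$, maximality gives
\[
Z\geq Z(S\sd X)=\sum_{F\in\F}\theta^{|D(F)\sd X|}\geq\theta^{-|X|}\sum_{F\in\F:\,X\subseteq D(F)}\theta^{|D(F)|},
\]
that is,
\begin{equation}\label{eq:spread}
\nu\bigl(X\subseteq D(F)\bigr)\leq\theta^{|X|}.
\end{equation}
In particular, the $\nu$-expectation of $|D(F)\cap X|$ is at most $\theta|X|$. Also, $D(F)$ is $1/(4\theta)$-spread after conditioning $\nu$ on any event of probability at least $1/4$. For $F,G\in\F$ we have
\begin{equation}\label{eq:diameter}
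|D(F)|+|D(G)|-2|D(F)\cap D(G)|=|F\sd G|\leq2d .
\end{equation}
This implies $|D(G)|-|D(F)\cap D(G)|\leq2d$. Averaging over $F$ with respect to $\nu$ gives $(1-\theta)|D(G)|\leq2d$, so $|D(G)|\leq3d$ for all $G\in\F$.

Let $m$ be the largest integer with $\nu(|D(F)|\geq m)\geq1/2$, and put $s=d-m$. Then $m\geq0$, $w_s>0$ and $\nu(|D(F)|\leq m)>1/2$. Apply Lemma \ref{lem:disjoint} to two copies of $D(F)$ conditioned on $|D(F)|\geq m$. Together with \eqref{eq:diameter}, this gives $m\leq d$. Hence $0\leq s\leq d$, and
\begin{equation}\label{eq:Z}
Z\leq2\sum_{j=s}^d\theta^{d-j}w_j=2\theta^{d+s}U .
\end{equation}

(1) We have seen that $w_s>0$. By \eqref{eq:spread}, a given element of $S$ is missing from $F$ with probability at most $\theta<1/2$. So any two elements of $S$ lie in a common member of $\F$.

(3) Suppose first that $\theta<1/(6d)$, and let $G\in\F$. By \eqref{eq:spread}, $D(F)$ meets $D(G)$ with probability at most $3d\theta<1/2$. Hence some $F$ satisfies $|D(F)|\geq d-s$ and $D(F)\cap D(G)=\varnothing$, and \eqref{eq:diameter} gives $|D(G)|\leq d+s$.

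Now let $\theta$ be arbitrary. Fix $h\geq1$ and suppose that $\HH=\{G\in\F:|D(G)|=d+s+h\}$ is nonempty. Write $\HH[X]=\{G\in\HH:X\subseteq D(G)\}$, and let $X$ be maximal under inclusion subject to $|\HH[X]|\geq(4\theta)^{|X|}|\HH|$. Such a set exists because $\varnothing$ satisfies the inequality. For nonempty $Y$ disjoint from $X$, maximality gives $|\HH[X\cup Y]|<(4\theta)^{|Y|}|\HH[X]|$. Thus $D(G)\setminus X$ is $1/(4\theta)$-spread when $G$ is uniform in $\HH[X]$.

We claim that $|X|>h/(8\theta)$. Otherwise Markov's inequality gives $\nu(|D(F)\cap X|\geq h/2)\leq1/4$, so the event
\[
|D(F)|\geq d-s\quad\text{and}\quad|D(F)\cap X|<h/2
\]
has probability at least $1/4$. By Lemma \ref{lem:disjoint}, there are $F$ in this event and $G\in\HH[X]$ with $D(F)\cap D(G)\subseteq X$. The left side of \eqref{eq:diameter} then exceeds $(d-s)+(d+s+h)-h=2d$. This contradiction proves the claim.

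By the choice of $X$ and \eqref{eq:spread},
\[
\theta^{d+s+h}(4\theta)^{|X|}|\HH|\leq\theta^{d+s+h}|\HH[X]|\leq\theta^{|X|}Z .
\]
Using \eqref{eq:Z}, the claim and $\theta\leq1/100$, we obtain
\[
|\HH|\leq2U\theta^{-h}4^{-|X|}\leq2U\bigl(\theta^{-1}4^{-1/(8\theta)}\bigr)^h\leq2U(\theta/4)^h .
\]
The sum of these bounds over $h\geq1$ is at most $\theta U$.

(2) Each member with $|D(F)|\leq d+s$ contributes at least $\theta^{d+s}$ to $Z$, so there are at most $2U$ of them by \eqref{eq:Z}. Now (3) gives $|\F|\leq3U$.
\end{proof}

\section{Proof of Theorem \ref{thm:stability} for large $P$}\label{sec:large}

From now on $r\geq2$ and $1\leq t\leq k\leq n_1\leq\dots\leq n_r$. We write
\[
\M=\M_k(n_1,\dots,n_r),\qquad d=k-t,\qquad N_i=n_i-t,\qquad P=\prod_{i=2}^rN_i,\qquad Q_a=\prod_{i=2}^r(N_i-a).
\]
Thus $d\leq N_1\leq\dots\leq N_r$ and $a^*=\min\{d,\lfloor N_1/2\rfloor\}$. In this section we assume $d\geq1$. Let $(x)_j=x(x-1)\cdots(x-j+1)$. For $0\leq j\leq d$, each $(t+j)$-matching lies in exactly
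\[
E_j=\frac{1}{(d-j)!}\prod_{i=1}^r(N_i-j)_{d-j}
\]
members of $\M$. Put $\rho_d=0$ and
\[
\rho_j=\frac{E_{j+1}}{E_j}=\frac{d-j}{\prod_{i=1}^r(N_i-j)}\quad(0\leq j<d),\qquad f(a)=\binom{t+2a}{a}E_a\quad(0\leq a\leq a^*).
\]
Clearly $A_a\leq f(a)$ and $A_0=f(0)$. For $0\leq a\leq a^*$ we have
\begin{equation}\label{eq:rho}
\rho_a\leq\frac1{Q_a},\qquad a\rho_a\leq(N_1-a)\rho_a\leq\frac{d-a}{Q_a}\leq1,
\end{equation}
and for $1\leq a\leq a^*$ we have
\begin{equation}\label{eq:ratio}
\frac{f(a)}{f(a-1)}=\frac{(t+2a)(t+2a-1)}{a(t+a)}\,\rho_{a-1}.
\end{equation}

If $\F\subseteq\M$ is nonempty and $t$-intersecting, then $|F\sd G|\leq2d$ for all $F,G\in\F$. So Theorem \ref{thm:centre} applies, with $\Omega$ the set of edges. By part (1) of that theorem, the resulting set $S$ is a matching.

\begin{Lemma}\label{lem:sphere}
Let $S$ be a matching and $j\geq0$, and suppose that some $F\in\M$ satisfies $|F\sd S|=d-j$. Then the following hold.
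\begin{enumerate}
\item[\em(1)] $|S|=t+2b+j$ for an integer $b\geq0$ with $2b+j\leq N_1$ and $b+j\leq d$.
\item[\em(2)] At most $\binom{t+2b+j}{b}E_{b+j}$ members $F\in\M$ satisfy $|F\sd S|=d-j$.
\item[\em(3)] If $j=0$, then $\{F\in\M:|F\sd S|\leq d\}$ is the Frankl family $\A(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every $F\in\M$ satisfies $|F\sd S|=2|S\setminus F|+k-|S|$. So if $|F\sd S|=d-j$ and $b=|S\setminus F|$, then $|S|=t+2b+j$ and $|F\cap S|=t+b+j$. Now (1) follows from $|S|\leq n_1$ and $|F\cap S|\leq k$, and (2) follows by choosing $F\cap S$ first. For $j=0$, the inequality $|F\sd S|\leq d$ is equivalent to $|S\setminus F|\leq b$, which gives (3).
\end{proof}

\begin{Lemma}\label{lem:poisson}
Let $0\leq a\leq a^*$. The following hold, where $o(1)$ tends to zero as $Q_a\to\infty$, uniformly in all other data.
\begin{enumerate}
\item[\em(1)] Let $T$ be a $(t+a)$-matching, and let $Y$ be a union of two matchings that use no vertex of $T$. Then $(\e^{-\rho_a|Y|}+o(1))E_a$ members of $\M$ contain $T$ and have no edge in $Y$.
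\item[\em(2)] $A_a=(1+o(1))\e^{-a\rho_a}f(a)$. In particular, $f(a)\leq3A_a$ when $Q_a$ is large.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $F$ be uniform among the members of $\M$ containing $T$. Each edge of $Y$ lies in $F$ with probability $\rho_a$. Since $|Y|\leq2(N_1-a)$, we have $\rho_a|Y|\leq2(d-a)/Q_a\leq2$ by \eqref{eq:rho}. It suffices to consider a sequence of instances with $Q_a\to\infty$ and $\rho_a|Y|\to\mu$, and to show that $\Pr(F\cap Y=\varnothing)\to\e^{-\mu}$. For $\mu=0$ this is the union bound.

Let $\mu>0$. If $r\geq3$, then $(d-a)^2\leq Q_a$, so $\rho_a|Y|\leq2Q_a^{-1/2}$. Hence $r=2$ eventually. The bounds $\rho_a|Y|\leq2(d-a)/Q_a$ and $\rho_a\leq1/Q_a$ show that $d-a\to\infty$ and $|Y|\to\infty$. Fix $j$. Each edge of $Y$ meets at most two others, so $Y$ contains $(1+o(1))|Y|^j/j!$ matchings of size $j$. Each of them lies in $F$ with probability $\rho_a\cdots\rho_{a+j-1}=(1+o(1))\rho_a^j$. So the expectation of $\binom{|F\cap Y|}{j}$ tends to $\mu^j/j!$, and the Bonferroni inequalities give the limit $\e^{-\mu}$.

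(2) Let $S$ be a $(t+2a)$-matching. Applying (1) to each $T\in\binom{S}{t+a}$ with $Y=S\setminus T$, we find $(\e^{-a\rho_a}+o(1))f(a)$ members with $|F\cap S|=t+a$. At most $\binom{t+2a}{t+a+1}\rho_aE_a\leq f(a)/Q_a$ members have $|F\cap S|>t+a$. Finally, $\e^{-a\rho_a}\geq1/\e>1/3$ by \eqref{eq:rho}.
\end{proof}

\begin{Lemma}\label{lem:small}
If $P$ exceeds an absolute constant, then for every matching $S$ and every $j\geq1$, at most $3(2P^{-1/4})^jA^*$ members $F\in\M$ satisfy $|F\sd S|=d-j$.
\end{Lemma}

\begin{proof}
We may assume that there is such a member. Take $b$ as in Lemma \ref{lem:sphere}. Then $b\leq a^*$ and $2b\leq N_1-1$, so $N_i-b\geq(N_i+1)/2\geq\sqrt{N_i}$ for all $i$. Hence $Q_b\geq\sqrt P$. For integers $1\leq j\leq x$ we have $(x)_j\geq(x!)^{j/x}\geq x^{j/2}$. Therefore
\[
\frac{E_{b+j}}{E_b}=\frac{(d-b)_j}{\prod_{i=1}^r(N_i-b)_j}\leq Q_b^{-j/2}\leq P^{-j/4},\qquad
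\frac{\binom{t+2b+j}{b}}{\binom{t+2b}{b}}=\prod_{i=1}^j\frac{t+2b+i}{t+b+i}\leq2^j .
\]
By Lemma \ref{lem:sphere}(2), the number in question is at most $(2P^{-1/4})^jf(b)$, and $f(b)\leq3A^*$ by Lemma \ref{lem:poisson}(2).
\end{proof}

Fix $\eta>0$. Call a $t$-intersecting family $\F\subseteq\M$ \emph{bad} if $|\F|\geq(1-1/\e+\eta)A^*$ and no Frankl family contains $\F$. Theorem \ref{thm:stability} says that only finitely many tuples $(r,t,k,n_1,\dots,n_r)$ admit a bad family.

\begin{Lemma}\label{lem:large}
If $d\geq1$ and $P$ is sufficiently large in terms of $\eta$, then $\M$ has no bad subfamily.
\end{Lemma}

\begin{proof}
Suppose that there is a sequence of bad families $\F$ with $d\geq1$ and $P\to\infty$. All asymptotic notation refers to this sequence. Since $d\leq P$, we may apply Theorem \ref{thm:centre} with $\theta=P^{-1/10}$. Let $S$, $s$, $w_j$ and $U$ be as in that theorem. By Lemma \ref{lem:small},
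\[
\sum_{j\geq1}\theta^{-2j}w_j\leq3A^*\sum_{j\geq1}(2P^{-1/20})^j=o(A^*).
\]
If $s\geq1$, then $U$ is at most this sum, and Theorem \ref{thm:centre}(2) contradicts $|\F|>A^*/2$. So $s=0$ and $w_0>0$. By Lemma \ref{lem:sphere}, $|S|=t+2a$ with $0\leq a\leq a^*$, and $w_0\leq A_a$. Thus $U\leq(1+o(1))A^*$, and Theorem \ref{thm:centre}(3) gives
\begin{equation}\label{eq:outside}
|\F\setminus\A(S)|=o(A^*).
\end{equation}
If $d\leq2$, then $\theta<1/(6d)$, and Theorem \ref{thm:centre}(3) gives $\F\subseteq\A(S)$, a contradiction. So $d\geq3$. Then $N_i-a\geq\lceil N_i/2\rceil\geq\sqrt{N_i}$ for all $i$, and hence $Q_a\to\infty$. Put $\lambda=A_a/A^*$. By \eqref{eq:outside}, we have $1/2\leq\lambda\leq1$ eventually.

\medskip
\textbf{Claim (i).} $a/t=o(1)$ and $a^2/t\leq a\rho_a/\lambda+o(1)$.

We may assume that $a\geq1$. Since $a\leq N_1-a$, the definition of $\rho_{a-1}$ gives
\begin{equation}\label{eq:shift}
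a\rho_{a-1}\leq a\rho_a+\frac{a}{(N_1-a+1)Q_a}=a\rho_a+o(1).
\end{equation}
By Lemma \ref{lem:poisson}(2) for $a$ and $a-1$, together with \eqref{eq:shift} and \eqref{eq:ratio},
\[
\lambda\leq\frac{A_a}{A_{a-1}}=(1+o(1))\,\e^{(a-1)\rho_{a-1}-a\rho_a}\frac{f(a)}{f(a-1)}\leq(1+o(1))\frac{(t+2a)(t+2a-1)}{a(t+a)}\,\rho_{a-1}.
\]
The last fraction is less than $2t/a+4$, while $\rho_{a-1}\to0$ and $\lambda\geq1/2$. Hence $a/t\to0$, and the display becomes $\lambda\leq(1+o(1))t\rho_{a-1}/a$. Thus $a^2/t\leq(1+o(1))a\rho_{a-1}/\lambda$. The claim now follows from \eqref{eq:shift} and $a\rho_a\leq1$.

\medskip
\textbf{Claim (ii).} $|\A(S)\setminus\F|\geq(\e^{-1/\lambda}-o(1))A_a$.

As $\F$ is bad, there is $G\in\F\setminus\A(S)$. Since $w_0>0$, some $F_0\in\F$ has $|F_0\sd S|=d$, and so $|G\setminus S|\leq|G\setminus F_0|+|F_0\setminus S|\leq2d$. Since $G\notin\A(S)$, we can fix $W\subseteq S\setminus G$ with $|W|=a+1$. Let $\mathcal T$ be the family of all $T\in\binom{S}{t+a}$ containing $W$. Every $T\in\mathcal T$ satisfies $|T\cap G|\leq t-1$, and
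\begin{equation}\label{eq:T}
\frac{|\mathcal T|}{\binom{t+2a}{a}}=\frac{\binom{t+a-1}{a}}{\binom{t+2a}{a}}=\prod_{j=0}^{a-1}\frac{t+j}{t+a+1+j}\geq\e^{-a(a+1)/t}=\e^{-a^2/t-o(1)} .
\end{equation}

For $T\in\mathcal T$, let $Y_T$ be the set of edges of $G\setminus S$ that use no vertex of $T$. Suppose that $F\in\M$ contains $T$ and has no edge in $(S\setminus T)\cup Y_T$. Then $F\cap S=T$ and $F\cap G=T\cap G$, so $F\in\A(S)\setminus\F$. By Lemma \ref{lem:poisson}(1), there are $(\e^{-\rho_a(a+|Y_T|)}+o(1))E_a$ such $F$. Different sets $T$ give different matchings $F$.

We bound the average of $|Y_T|$ over $T\in\mathcal T$. At most $N_1-2a$ edges of $G\setminus S$ have their $V_1$-vertex outside $S$. Any other edge of $G\setminus S$ meets some edge $y\in S$, and it can lie in $Y_T$ only if $y\notin T$. This happens for at most an $a/t$ fraction of the sets $T\in\mathcal T$. So the average is at most $N_1-2a+2da/t$. Moreover $d\rho_a\leq d/(N_2-a)\leq2$, so $2\rho_ada/t=o(1)$ by Claim (i). Jensen's inequality, \eqref{eq:T} and Lemma \ref{lem:poisson}(2) now give
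\[
|\A(S)\setminus\F|\geq\Bigl(\exp\bigl(-a^2/t-\rho_a(N_1-2a)\bigr)-o(1)\Bigr)A_a .
\]
By Claim (i), $\lambda\leq1$ and \eqref{eq:rho}, we have $a^2/t+\rho_a(N_1-2a)\leq\rho_a(N_1-a)/\lambda+o(1)\leq1/\lambda+o(1)$. This proves Claim (ii).

\medskip
By \eqref{eq:outside} and Claim (ii), $|\F|\leq(\lambda(1-\e^{-1/\lambda})+o(1))A^*$. The function $\lambda(1-\e^{-1/\lambda})=\int_0^1\e^{-u/\lambda}\,du$ is increasing in $\lambda$. Hence $|\F|\leq(1-1/\e+o(1))A^*$, which is impossible for bad families.
\end{proof}

\section{Proof of Theorem \ref{thm:stability} for bounded $P$}\label{sec:bounded}

We keep the notation of Section \ref{sec:large}, and first dispose of the degenerate parameters.

\begin{Lemma}\label{lem:degenerate}
If $d\leq1$, or if $d=N_r=2$, then every $t$-intersecting family $\F\subseteq\M$ is contained in a Frankl family.
\end{Lemma}

\begin{proof}
We may assume that $|\F|\geq2$, so $d\geq1$.

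Let $d=1$. Take distinct $F_1,F_2\in\F$, and put $T=F_1\cap F_2$ and $S=F_1\cup F_2$. Then $|T|=t$ and $|S|=t+2$. A member of $\F$ that does not contain $T$ must be a subset of $S$. Suppose that $F_3$ is such a member; otherwise $\F\subseteq\A(T)$. A member that contains $T$ and is not a subset of $S$ would meet $F_3$ in only $t-1$ edges, so all members are subsets of $S$. Any two edges of $S$ lie together in one of $F_1,F_2,F_3$. Hence $S$ is a matching and $\F\subseteq\A(S)$.

Let $d=N_r=2$. Then all members of $\M$ are perfect matchings. Fix $F_0\in\F$. For every other $F\in\F$, the set $F_0\setminus F$ is a pair of edges, and each of the two edges of $F\setminus F_0$ meets both edges of this pair and no other edge of $F_0$. Suppose that $F,G\in\F\setminus\{F_0\}$ give different pairs. Then $F\setminus G$ contains both edges of $F\setminus F_0$, as well as an edge of $(F_0\setminus G)\cap F$. This contradicts $|F\setminus G|\leq2$. So all the pairs coincide, and $\F$ lies in a $t$-star.
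\end{proof}

\begin{Lemma}\label{lem:bounded}
Fix $r$, $d$ and $N_1,\dots,N_r$ with $d\geq2$ and $N_r\geq3$. If $t$ is sufficiently large, then $\M$ has no bad subfamily.
\end{Lemma}

\begin{proof}
Asymptotic notation refers to $t\to\infty$. The numbers $E_j$ and $a:=a^*$ do not depend on $t$, and we have $a\geq1$ and $N_r-a\geq2$.

We first show that
\begin{equation}\label{eq:lower}
A^*\geq\binom{t+2a}{a}\geq\frac{t^a}{a!}.
\end{equation}
Extend a $(t+2a)$-matching $S_0$ to an $n_1$-matching $S_1$. Given $T\in\binom{S_0}{t+a}$, choose $F_0\in\M$ with $T\subseteq F_0\subseteq S_1$. Apply to $F_0$ a permutation without fixed points of the $N_r-a\geq2$ vertices of $V_r$ not used by $T$. Every edge of $F_0\setminus T$ keeps its $V_1$-vertex and changes its $V_r$-vertex, so the resulting matching $F$ satisfies $F\cap S_1=T$. These matchings are distinct members of $\A(S_0)$, which proves \eqref{eq:lower}.

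Suppose that $\F$ is bad, and apply Theorem \ref{thm:centre} with a fixed admissible $\theta<1/(6d)$. Then every $F\in\F$ satisfies $|F\sd S|\leq d+s$. If $s=0$, then $\F\subseteq\A(S)$ by Lemma \ref{lem:sphere}(3). So $s\geq1$.

If $w_j>0$, then $w_j=O(t^b)$ by Lemma \ref{lem:sphere}, where $|S|=t+2b+j$. Since $A^*/2\leq|\F|=O(\sum_{j\geq s}w_j)$, it follows from \eqref{eq:lower} that $w_j>0$ and $b\geq a$ for some $j\geq s$. As $b+j\leq d$, we have $a<d$, and thus $a=\lfloor N_1/2\rfloor$. Now $2a+1\leq2b+j\leq N_1\leq2a+1$. Therefore
\[
s=j=1,\qquad |S|=t+2a+1=n_1 .
\]
The bound $|F\sd S|\leq d+1$ now reads $|S\setminus F|\leq a+1$. Put
\[
\HH=\{S\setminus F:F\in\F,\ |S\setminus F|=a+1\}.
\]

The family $\HH$ is intersecting. Indeed, if $S\setminus F$ and $S\setminus G$ are disjoint members of $\HH$, then $|F\cap G\cap S|=t-1$, so $F$ and $G$ share an edge $x\notin S$. Since $S$ covers $V_1$, some edge of $S$ meets $x$. That edge lies in both $S\setminus F$ and $S\setminus G$, a contradiction.

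If an edge $y\in S$ belonged to all members of $\HH$, then $\F$ would lie in $\A(S\setminus\{y\})$. So $\HH$ is nonempty and its members have no common edge. Fix $H_0\in\HH$, and for each $y\in H_0$ fix $H_y\in\HH$ with $y\notin H_y$. Every member of $\HH$ contains some $y\in H_0$ together with an edge of $H_y$. Hence $|\HH|\leq(a+1)^2\binom{n_1-2}{a-1}=O(t^{a-1})$.

Now fix $y\in S$, and let $\B=\{F\in\M:|S\setminus F|=a,\ y\in F\}$. For $F\in\F\setminus\B$, the set $S\setminus F$ belongs to $\HH$, or has size less than $a$, or has size $a$ and contains $y$. There are $O(t^{a-1})$ such sets, and each arises from $O(1)$ members $F$. Thus
\begin{equation}\label{eq:B}
|\F|\leq|\B|+O(t^{a-1}).
\end{equation}

Let $v$ be the $V_r$-vertex of $y$. For each $T\in\binom{S\setminus\{y\}}{t+a}$, fix a vertex $v_T\in V_r\setminus\{v\}$ not used by $T$. Given $F\in\B$, write $F\cap S=T\cup\{y\}$ with $y\notin T$, and let $F'$ be obtained from $F$ by interchanging $v$ and $v_T$. The edges of $T$ are unchanged. Each new edge meets $y$ and differs from $y$, so it is not in $S$. Hence $F'\cap S=T$. In particular $F'$ determines $T$, and therefore determines $F$. So $\B$ and $\{F':F\in\B\}$ are disjoint subfamilies of $\A(S\setminus\{y\})$ of the same size, and $|\B|\leq A^*/2$. By \eqref{eq:lower} and \eqref{eq:B}, $|\F|\leq(1/2+o(1))A^*$. This is a contradiction, since $1/2<1-1/\e$.
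\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:stability}]
Suppose that $\M$ has a bad subfamily. By Lemma \ref{lem:degenerate}, $d\geq2$ and $N_r\geq3$. By Lemma \ref{lem:large}, $P$ is bounded in terms of $\eta$. Since $2\leq d\leq N_1\leq\dots\leq N_r$, this leaves finitely many choices of $(r,d,N_1,\dots,N_r)$. For each of them, $t$ is bounded by Lemma \ref{lem:bounded}. Hence $n_1+\dots+n_r$ is bounded in terms of $\eta$.
\end{proof}

\section{Proof of Theorems \ref{thm:complete}, \ref{thm:stars} and \ref{thm:bipartite}}\label{sec:stars}

\subsection{Proof of Theorem \ref{thm:complete}}

\begin{proof}[\bf Proof of Theorem \ref{thm:complete}]
Take $n_0=n(1/\e)$ in Theorem \ref{thm:stability}. A $t$-intersecting family with $|\F|\geq A^*$ lies in a Frankl family. That Frankl family has size at most $A^*$, so it equals $\F$ and has size exactly $A^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stars}}

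In view of Theorem \ref{thm:complete}, it remains to compare the numbers $A_a$. Suppose that $a^*\geq1$. Counting the members that contain $t+1$ or $t+2$ edges of a $(t+2)$-matching gives $A_1=(t+2)E_1-(t+1)\rho_1E_1$. Hence
\begin{equation}\label{eq:A1}
\frac{A_1}{A_0}=\rho_0\bigl(t+2-(t+1)\rho_1\bigr).
\end{equation}
Since $(d-j)/(N_1-j)\leq d/N_1$, we also have
\begin{equation}\label{eq:rhoj}
\rho_j\leq\frac{d}{N_1Q_j}\qquad(0\leq j<a^*).
\end{equation}

\begin{Lemma}\label{lem:higher}
If $N_r\geq1000$ and $td\leq1.01N_1N_r$, then $A_a<A_0$ for all $2\leq a\leq a^*$.
\end{Lemma}

\begin{proof}
By \eqref{eq:rhoj}, $\rho_j\leq d/(N_1(N_r-a))$ for $j<a$. Hence
\[
\frac{A_a}{A_0}\leq\binom{t+2a}{a}\prod_{j=0}^{a-1}\rho_j\leq\frac{\beta^a}{a!},\qquad\text{where }\beta=\frac{1.01N_r+2a}{N_r-a}.
\]
As $2a\leq N_r$, we have $\beta\leq4.02$, and $4.02^a<a!$ for $a\geq9$. If $2\leq a\leq8$, then $\beta\leq1.04$ and $\beta^a<2\leq a!$.
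\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:stars}]
We must show that $A_a<A_0$ for $1\leq a\leq a^*$. We may assume that $a^*\geq1$, so $N_1\geq2$.

Suppose that (2) holds. For $j<a^*$ we have $N_i-j\geq(N_i+2)/2$, so \eqref{eq:rhoj} gives $\rho_j\leq1/(t+4)$. The fraction in \eqref{eq:ratio} equals $t+2$ for $a=1$, and is less than $2(t/2+2)=t+4$ for $a\geq2$. Thus $f$ is strictly decreasing, and $A_a\leq f(a)<f(0)=A_0$.

Suppose that (1) holds, that is, $N_r\geq t+1$. If $N_r<1000$, then $n_r<2000$. The number of vertices is large, so $2^{r-1}\geq t+4$, and (2) holds. We may therefore assume that $N_r\geq1000$. Lemma \ref{lem:higher} then covers $a\geq2$. For $a=1$ we use \eqref{eq:A1}. If $r\geq3$, then $\rho_0\leq1/(2N_r)<1/(t+2)$. If $r=2$ and $d<N_1$, then $\rho_0\leq(N_2-1)/N_2^2<1/(t+2)$. In both cases $A_1<A_0$. If $r=2$ and $d=N_1$, then
\[
\frac1{\rho_0}+(t+1)\rho_1=N_2+\frac{t+1}{N_2-1}>t+2
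\]
for every $N_2\geq t+1$, and again $A_1<A_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bipartite}}

\begin{proof}[\bf Proof of Theorem \ref{thm:bipartite}]
Inequality \eqref{eq:criterion} reads $1/\rho_0+(t+1)\rho_1\geq t+2$. By \eqref{eq:A1}, it is equivalent to $A_1\leq A_0$, and its strict form is equivalent to $A_1<A_0$. By Theorem \ref{thm:complete}, it suffices to show that \eqref{eq:criterion} implies $A_a<A_0$ for $2\leq a\leq a^*$.

We may assume that $a^*\geq2$, so $N_2\geq4$. From $1/\rho_0\geq t(1-\rho_1)$ and $\rho_1\leq1/(N_2-1)$ we get
\[
\frac{td}{N_1N_2}=t\rho_0\leq\frac{N_2-1}{N_2-2}.
\]
In particular $t\leq2N_2^2$. Since $n_2=t+N_2$ is large, $N_2\geq1000$. Hence $td\leq1.01N_1N_2$, and Lemma \ref{lem:higher} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $r=2$, Theorem \ref{thm:bipartite} shows that the optimality of $t$-stars is decided by comparing $A_0$ with $A_1$. This fails for general $r$. Take $r=5$, $t=60N$, $k=n_1=\dots=n_4=t+4$ and $n_5=t+N$. Then $\rho_0=1/(64N)$ and $\rho_1=1/(27(N-1))$. By Lemma \ref{lem:poisson}(2), $A_1/A_0\to15/16$ and $A_2/A_0\to25/24$ as $N\to\infty$. So the sequence $A_0,A_1,\dots$ need not be unimodal.

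We have not computed the constant $n_0$ in Theorem \ref{thm:complete}, and our argument does not show that it can be dropped. Doing so would include the full conjecture of Ellis, Friedgut and Pilpel \cite{EFP}. Another open direction is the cross-$t$-intersecting problem for $k$-matchings raised in \cite{ZFWZ}. Theorem \ref{thm:centre} makes no use of the structure of matchings, so a version of it for two families may be useful there.

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. 194 (2021), 795--815.

\bibitem{BM} P. Borg and K. Meagher, Intersecting generalised permutations, Australas. J. Combin. 61 (2015), 147--155.

\bibitem{BH} F. Brunk and S. Huczynska, Some Erd\H{o}s--Ko--Rado theorems for injections, European J. Combin. 31 (2010), 839--860.

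\bibitem{Ellis} D. Ellis, Stability for $t$-intersecting families of permutations, J. Combin. Theory Ser. A 118 (2011), 208--227.

\bibitem{EFP} D. Ellis, E. Friedgut and H. Pilpel, Intersecting families of permutations, J. Amer. Math. Soc. 24 (2011), 649--682.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{Frankl} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, in: Combinatorics (Keszthely, 1976), Vol. I, North-Holland, 1978, 365--375.

\bibitem{FD} P. Frankl and M. Deza, On the maximum number of permutations with given maximal or minimal distance, J. Combin. Theory Ser. A 22 (1977), 352--360.

\bibitem{KKLS} N. Keller, A. Kupavskii, N. Lifshitz and O. Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.

\bibitem{KLMS} N. Keller, N. Lifshitz, D. Minzer and O. Sheinfeld, On $t$-intersecting families of permutations, Adv. Math. 445 (2024), 109650.

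\bibitem{KL} C. Y. Ku and I. Leader, An Erd\H{o}s--Ko--Rado theorem for partial permutations, Discrete Math. 306 (2006), 74--86.

\bibitem{Kupavskii} A. Kupavskii, An almost complete $t$-intersection theorem for permutations, arXiv:2405.07843.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024), 109653.

\bibitem{Mammoliti} A. Mammoliti, Intersection theorems for families of matchings of complete $k$-partite $k$-graphs, arXiv:1811.07481.

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, J. Amer. Math. Soc. 37 (2024), 235--243.

\bibitem{Saen} P. Saengrungkongka, Extremal $t$-intersecting families of permutations for large $t$, arXiv:2605.26051.

\bibitem{WL} J. Wen and B. Lv, Sharp stability for cross $t$-intersecting families of permutations in the linear range, arXiv:2609.14409.

\bibitem{Wilson} R. M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, Combinatorica 4 (1984), 247--257.

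\bibitem{ZFWZ} B. Zhao, T. Feng, X. Wang and M. Zhang, Erd\H{o}s--Ko--Rado-type problem for hypergraph matchings, arXiv:2607.14872.

\end{thebibliography}

\end{document}
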